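\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
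\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Ad}{Ad}

\title{Motivic Stability of Representation Varieties\\ of Surface Groups via Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the virtual class of the $G$-representation variety $\XX_G(\Sigma_g)$ of a closed surface as the genus $g$ tends to infinity, for $G$ a connected linear algebraic group with derived group $G'$. Hablicsek and Vogel conjectured that $[\XX_G(\Sigma_g)]/[G]^{2g}$ tends to $1/[G']$ in the completed Grothendieck ring of varieties. We show that it tends to $|\pi_1(G')|/[G']$ for a large class of groups, which includes all solvable groups, $\GL_n$ and its parabolic subgroups, $\PGL_n$, $\SO_n$, $\GSp_{2n}$, and $\SL_n$ for odd $n$. For every connected $G$, we obtain the same limit once smooth conic bundles are identified with trivial ones. In particular, the conjecture is false in general, and it is true for general linear groups and for groups of upper triangular matrices of every rank.

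\medskip\noindent
\emph{Key words:} representation variety; Grothendieck ring of varieties; motivic stability; commutator map
\end{abstract}

\section{Introduction}

Let $G$ be a connected linear algebraic group over an algebraically closed field $k$ of characteristic zero, and let $\Sigma_g$ be a closed oriented surface of genus $g$. The homomorphisms $\pi_1(\Sigma_g)\to G$ are the points of the \emph{$G$-representation variety}
\[
\XX_G(\Sigma_g)=\big\{(A_1,B_1,\dots,A_g,B_g)\in G^{2g}\mid [A_1,B_1]\cdots[A_g,B_g]=1\big\},
\]
where $[A,B]=ABA^{-1}B^{-1}$. Its class $[\XX_G(\Sigma_g)]$ in the Grothendieck ring of varieties is called its \emph{virtual class}. This class determines every additive invariant of the variety, such as the $E$-polynomial.

These invariants have been approached in two ways. The arithmetic approach counts points over finite fields by means of character theory. It was used by Hausel and Rodriguez-Villegas \cite{HRV} to obtain the $E$-polynomials for $G=\GL_n$, and by Liebeck and Shalev \cite{LS} to find the dimension of representation varieties for simple groups. Point counts do not determine virtual classes, however. The geometric approach of Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM} cuts the surface into handles, and regards the addition of a handle as a linear operator in a topological quantum field theory. It makes sense in the Grothendieck ring, but the explicit computation of the operator has been limited to small groups.

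On the basis of such computations, Hablicsek and Vogel proposed a description of the virtual class in large genus. Write $G'$ for the derived group of $G$, and $\Mh$ for the Grothendieck ring of varieties, with the affine line inverted, completed along the dimension filtration.

\begin{Conjecture}[{\cite[Conjecture A]{HV}}]\label{conj}
For every connected linear algebraic group $G$,
\[
\lim_{g\to\infty}\frac{[\XX_G(\Sigma_g)]}{[G]^{2g}}=\frac{[G/G']}{[G]}\qquad\text{in }\Mh .
\]
\end{Conjecture}

The right-hand side is equal to $1/[G']$. The cases treated in \cite{HV} are $\SL_2$ and the groups of upper triangular $n\times n$ matrices with $n\le5$.

The conjecture says that long products of commutators are equidistributed. Statements of this kind are known over finite fields, where they come from the flatness and the irreducibility of the fibers of convolution powers of a morphism; see Larsen, Shalev and Tiep \cite{LST} and Glazer and Hendel \cite{GH}. In $\Mh$ there is no analogue of the Lang--Weil estimate, and one needs birational information on the fibers. The closest result in that direction is due to Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC}, who studied the generic fiber of the commutator map of $\GL_n$ and proved that $\XX_{\GL_n}(\Sigma_g)$ is rational.

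\subsection{Main results}

\textbf{The limit of the virtual classes.}
Choose a Levi decomposition $G=U\rtimes H$, with $U$ unipotent and $H$ reductive. A cocharacter of $H$ is \emph{minuscule} if its pairing with every root lies in $\{0,\pm1\}$.

\begin{Definition}\label{def:adm}
The group $G$ is \emph{admissible} if
\begin{enumerate}\itemsep=0pt
\item[(a)] every simple factor of $H$ is of type $A_{2r}$, or is acted on non-trivially by some minuscule cocharacter of $H$, and
\item[(b)] no irreducible $H$-submodule of the Lie algebra of $U$ carries a non-zero invariant alternating form.
\end{enumerate}
\end{Definition}

\begin{Example}
Connected solvable groups are admissible. So are $\GL_n$, $\SO_n$, $\GSp_{2n}$, the groups $\SL_n$ with $n$ odd, and the adjoint groups without factors of type $G_2$, $F_4$ or $E_8$. Furthermore, $G$ is admissible whenever $H$ is a product of general linear groups. Indeed, the center of $H$ then acts trivially on every self-dual irreducible representation, which is therefore orthogonal \cite[Lemma 79]{St}. This covers the parabolic subgroups of $\GL_n$, the affine groups, and the unit groups of all finite-dimensional algebras.
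\end{Example}

\begin{Theorem}\label{thm:main1}
If $G$ is admissible, then
\begin{equation}\label{eq:limit}
\lim_{g\to\infty}\frac{[\XX_G(\Sigma_g)]}{[G]^{2g}}=\frac{|\pi_1(G')|}{[G']}
\end{equation}
in $\Mh$. More precisely, there is an integer $g_0\ge1$ such that the $g$-th term differs from the limit by an element of dimension at most $-\lfloor g/g_0\rfloor$.
\end{Theorem}

For the remaining groups, we need a single family of extra relations. Let $\Mh^{\,c}$ be defined in the same way as $\Mh$, after imposing $[C]=[\mathbb P^1][X]$ for every smooth conic bundle $C\to X$. These relations are similar to the torsor relations of Behrend and Dhillon \cite{BD}, and they do not depend on $G$.

\begin{Theorem}\label{thm:main2}
For every connected linear algebraic group $G$, the formula \eqref{eq:limit} and the estimate of Theorem~\ref{thm:main1} hold in $\Mh^{\,c}$.
\end{Theorem}

\begin{Corollary}\label{cor}
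Conjecture~\ref{conj} fails whenever $G'$ is not simply connected. For admissible $G$, it holds if and only if $G'$ is simply connected.
\end{Corollary}

For instance, the conjecture holds for $\GL_n$ and for all connected solvable groups, while for $\PGL_n$ the limit is $n/[\PGL_n]$. The factor $|\pi_1(G')|$ is to be expected, since for complex semisimple groups it is the number of connected components of the representation variety \cite{Li}. The substance of the theorems is the convergence. We do not know how to remove the conic relations for groups that are not admissible, such as $\SL_4$, $\mathrm{Sp}_4$ or $E_8$.

\medskip\noindent
\textbf{The method.}
We never compute the operator that adds a handle. This operator is a convolution on the universal cover $S$ of $G'$, and we treat it as a random walk. By a classical argument of Doeblin, a random walk converges exponentially as soon as one of its steps contains a multiple of the uniform distribution. In the Grothendieck ring, the corresponding condition is that the product of commutators $G^{2g}\to S$ has a stably rational generic fiber for one value of $g$. We verify it by constructing one-parameter flows on $G\times G$ along which the commutator moves on a line in a unipotent group. For general $G$ we find conics instead of lines.

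Section~\ref{sec:conv} sets up the convolution formalism and proves the convergence criterion, Proposition~\ref{prop:doeblin}. In Section~\ref{sec:app} we construct the flows, first for reductive groups and then for unipotent radicals, and we deduce the main theorems.

\section{Convolution and representation varieties}\label{sec:conv}

In this section, we reduce the main theorems to a birational statement and collect the tools for proving it. Everything comes in two versions, without and with the conic relations, and the second is marked by a superscript $c$. Unless we say otherwise, statements and proofs apply to both.

\subsection{The completed Grothendieck ring of varieties}

Let $q=[\mathbb A^1]$. For a variety $Y$, let $\MM_Y$ be the Grothendieck group of varieties over $Y$ with $q$ inverted. Let $\Fil_d\subset\MM_Y$ be the subgroup generated by the classes $q^{-j}[X]$ with $\dim X\le d+j$, where $\dim X$ is the dimension over $k$. Its elements are said to have \emph{dimension at most $d$}. We write $\MM$ when $Y$ is a point, and $\Mh=\varprojlim\MM/\Fil_{-d}$. The elements $q^i-1$ are invertible in $\Mh$, and $\Mh$ is also the completed Grothendieck ring of stacks used in \cite{HV}; see \cite{Ek}.

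A \emph{smooth conic bundle} is a smooth projective morphism $C\to X$ whose geometric fibers are isomorphic to $\mathbb P^1$. Let $\MM_Y^c$ be the quotient of $\MM_Y$ by the elements $q^j([C]-(q+1)[X])$, for all such bundles with $X$ a variety over $Y$. We give it the image filtration, and write $\Mh^{\,c}$ for the completion of the ring $\MM^c$. By the Leray--Hirsch theorem, applied to the relative canonical class, the $E$-polynomial satisfies the conic relations. It sends $\Fil_d$ to Laurent polynomials of total degree at most $2d$. It follows that distinct integers remain distinct in $\Mh^{\,c}$.

\subsection{The commutator map}

Let $\widetilde H$ be the simply connected cover of $H'$. The group $\widetilde G=U\rtimes(\widetilde H\times Z(H)^\circ)$ maps onto $G$ by a central isogeny. Its derived group
\[
S=(U\cap G')\rtimes\widetilde H
\]
is the universal cover of $G'$, and $\pi_1(G')$ is the finite kernel of $S\to G'$. The group $G$ acts on $S$ by conjugation, and the commutator map of $\widetilde G$ descends to a $G$-equivariant morphism $c\colon G\times G\to S$. Put
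\[
c_g\colon G^{2g}\to S,\qquad (A_1,B_1,\dots,A_g,B_g)\mapsto c(A_1,B_1)\cdots c(A_g,B_g).
\]
Then $\XX_G(\Sigma_g)=c_g^{-1}(\pi_1(G'))$.

By the Bruhat decomposition,
\[
[G]=q^{\dim U+|\Phi^+|}(q-1)^{\operatorname{rank}H}\sum_{w}q^{\ell(w)},
\]
where $\Phi^+$ is the set of positive roots of $H$ and $w$ runs over its Weyl group. Hence $[G]$ is invertible in $\Mh$, with inverse of dimension at most $-\dim G$. The same formula shows that $[S]=[G']$ and $[G]=[G'][G/G']$.

\subsection{The monoid of stable birational types}

Consider pairs $(F,x)$, with $F$ a finitely generated field extension of $k$ and $x\in S(F)$. Such a pair is the birational type of an irreducible variety with a morphism to $S$.

\begin{Definition}
The set $\BB(S)$ consists of the pairs $(F,x)$, modulo the equivalence relation generated by isomorphisms and by $(F,x)\sim(F(t),x)$ with $t$ an indeterminate. The set $\BB^c(S)$ is obtained by imposing also $(F,x)\sim(F(C),x)$ for every smooth conic $C$ over $F$.
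\end{Definition}

Write $FF'$ for the fraction field of $F\otimes_kF'$. Both relations are stable under extension of scalars, so the product
\[
(F,x)\cdot(F',x')=(FF',xx')
\]
makes $\BB(S)$ and $\BB^c(S)$ into monoids. For a closed connected subgroup $N\subset S$, let $e_N$ be the class of $k(N)$ with the generic point of $N$. The class of one handle is $\kappa=(k(G\times G),c)$, so that $\kappa^g=(k(G^{2g}),c_g)$. The next lemma says that handles can be inserted anywhere in a product.

\begin{Lemma}\label{lem:insert}
If $\kappa^g=(F',z)$ and $x,y\in S(F)$, then $(F,xy)\cdot\kappa^g=(FF',xzy)$. In particular, $\kappa$ is central.
\end{Lemma}

\begin{proof}
The class of $(FF',xzy)$ depends only on the class of $(F',z)$, so we may take $F'=k(G^{2g})$ and $z=c_g$. Conjugation by $y^{-1}$ is an $F$-automorphism of $G_F^{2g}$. It transforms $c_g$ into $y^{-1}c_gy$, and hence $xyc_g$ into $xc_gy$.
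\end{proof}

\subsection{A criterion for convergence}

\begin{Proposition}\label{prop:doeblin}
Suppose that $\kappa^{g_0}=e_S$ in $\BB(S)$ for some $g_0\ge1$. Then, for every variety $Y$ over $S$ and every $g$, the element
\[
\frac{[G^{2g}\times_SY]}{[G]^{2g}}-\frac{[Y]}{[S]}
\]
of $\Mh$ has dimension at most $\dim Y-\lfloor g/g_0\rfloor$. The same holds for $\BB^c(S)$ and $\Mh^{\,c}$.
\end{Proposition}

\begin{proof}
For varieties $X$ and $X'$ over $S$, we regard $X\times X'$ as a variety over $S$ through the multiplication of $S$. This defines an associative product $*$ on $\MM_S$ with $\Fil_d*\Fil_{d'}\subset\Fil_{d+d'}$. Let $|\cdot|\colon\MM_S\to\MM$ forget the map to $S$, and let $t_Y\colon\MM_S\to\MM$ send $[X]$ to $[X\times_SY]$. The first map preserves the filtration, and the second raises it by at most $\dim Y$. All three operations respect the conic relations. If $\eta$ is the class of the identity of $S$, then translation in $S$ shows that
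\begin{equation}\label{eq:haar}
\xi*\eta=\eta*\xi=|\xi|\,\eta\qquad\text{for all }\xi\in\MM_S .
\end{equation}

To a pair $(F,x)$ we attach the element $q^{-\dim X}[X]$ of $\Fil_0/\Fil_{-1}$, where $X\to S$ is any model of the pair. It does not depend on the model, and it is unchanged when $X$ is replaced by $X\times\mathbb A^1$. In $\MM_S^c$ it is also unchanged when $X$ is replaced by a smooth conic bundle over $X$. Hence it depends only on the class of the pair.

Let $\mu_g\in\MM_S$ be the class of $c_g$. By the hypothesis and the previous paragraph,
\[
\mu_{g_0}=q^{2g_0\dim G-\dim S}\,\eta+\varepsilon\qquad\text{with}\quad\varepsilon\in\Fil_{2g_0\dim G-1}.
\]
Write $g=jg_0+r$ with $0\le r<g_0$. Expanding $\mu_g=\mu_{g_0}^{*j}*\mu_r$ and using \eqref{eq:haar}, we find
\[
\mu_g=a\eta+\delta\qquad\text{with}\quad a\in\MM,\quad\delta=\varepsilon^{*j}*\mu_r\in\Fil_{2g\dim G-j}.
\]
Applying $|\cdot|$ gives $[G]^{2g}=a[S]+|\delta|$, and applying $t_Y$ gives $[G^{2g}\times_SY]=a[Y]+t_Y(\delta)$. Therefore
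\[
[G^{2g}\times_SY]-[G]^{2g}\frac{[Y]}{[S]}=t_Y(\delta)-|\delta|\frac{[Y]}{[S]} .
\]
The right-hand side has dimension at most $2g\dim G+\dim Y-j$. Now divide by $[G]^{2g}$.
\end{proof}

\subsection{Absorbed subgroups}

We will verify the hypothesis of Proposition~\ref{prop:doeblin} one subgroup at a time. We use Rosenlicht's cross-section theorem \cite{Ro}: the rational quotient of an irreducible variety by a connected solvable linear group has a rational section. In particular, if $\GG_m$ or $\GG_a$ acts rationally and faithfully on an irreducible variety, then this variety is equivariantly birational to the product of the group with a cross-section.

\begin{Definition}
An element $b$ of $\BB(S)$ or $\BB^c(S)$ is \emph{absorbed} if $\kappa^g=bb'$ for some $g\ge1$ and some $b'$. A closed connected subgroup $N\subset S$ is \emph{absorbed} if $e_N$ is.
\end{Definition}

\begin{Lemma}\label{lem:abs}
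\begin{enumerate}\itemsep=0pt
\item[$(i)$] Products of absorbed elements are absorbed.
\item[$(ii)$] Conjugates and closed connected solvable subgroups of an absorbed subgroup are absorbed.
\item[$(iii)$] If $S$ is absorbed, then $\kappa^g=e_S$ for some $g\ge1$.
\item[$(iv)$] If $G$ is reductive and all root subgroups of $S$ are absorbed, then $S$ is absorbed.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $\kappa^{g_1}=b_1b_1'$ and $\kappa^{g_2}=b_2b_2'$, then $\kappa^{g_1+g_2}=b_1b_2b_2'b_1'$, as $\kappa$ is central.

(ii) Conjugation by an element of $S(k)$ is an automorphism of the monoid that fixes $\kappa$. If $N_1\subset N$ is connected and solvable, a rational section of $N\to N_1\backslash N$ gives $e_N=e_{N_1}b$ for some $b$.

(iii) Suppose $\kappa^g=e_S\cdot(F,x)$. Translation by $x$ on $S_F$ shows that this equals $e_S\cdot(F,1)$. The operation $(E,z)\mapsto(E,1)$ respects the equivalence relation, and $G$ and $S$ are rational varieties. Applying this operation to our equality gives $(k,1)=(F,1)$. Hence $\kappa^g=e_S$.

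(iv) Let $\alpha$ be a simple root. As $S$ is simply connected, the root subgroups $U_{\pm\alpha}$ generate a subgroup $S_\alpha\cong\SL_2$. The multiplication $U_\alpha\times U_{-\alpha}\times U_\alpha\to S_\alpha$ is birational, so $S_\alpha$ is absorbed by (i), and $\alpha^\vee(\GG_m)$ is absorbed by (ii). The big cell of $S$ is, as a variety, the direct product of the negative root subgroups, the tori $\alpha^\vee(\GG_m)$ and the positive root subgroups. We conclude by (i).
\end{proof}

The following proposition produces absorbed subgroups from flows. It is the only place where conics arise.

\begin{Proposition}\label{prop:curves}
Let $N\subset\widetilde G$ be a unipotent subgroup with Lie algebra $\fn$, and let $\fz\subset\fn$ be a central subspace of dimension at most one containing $[\fn,\fn]$. Suppose that
\[
\kappa=(F(s),\gamma(s)y),\qquad\gamma(s)=\exp(sv+s^2w),
\]
with $y\in S(F)$, $v\in\fn\otimes F$ and $w\in\fz\otimes F$. Let $N_0\subset N\cap S$ be the smallest closed subgroup defined over $k$ which contains the curve $\gamma$. Then $N_0$ is absorbed in $\BB^c(S)$. If $\fz=0$, it is absorbed in $\BB(S)$.
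\end{Proposition}

\begin{proof}
We may replace $N$ by $N_0$, and $\fz$ by its intersection with the Lie algebra of $N_0$. Let $F_m=F\cdots F$ be the product of $m$ copies of $F$, and let $\gamma_1,\dots,\gamma_m$ be the corresponding copies of $\gamma$. Using Lemma~\ref{lem:insert} to insert each new handle directly after the last curve, we obtain
\[
\kappa^m=\big(F_m(s_1,\dots,s_m),\ \Gamma(s)\,y_m\big),\qquad\Gamma(s)=\gamma_1(s_1)\cdots\gamma_m(s_m),
\]
with $y_m\in S(F_m)$.

We claim that $\Gamma\colon\mathbb A^m_{F_m}\to N_{F_m}$ is dominant for some $m\ge1$. Choose a model $X$ of $F$ on which $v$ and $w$ are regular. The points of $X(k)$ give irreducible curves through $1\in N$, and no proper closed subgroup contains all of them. Among the closures of finite products of these curves, take one of maximal dimension. It is stable under right multiplication by each of the curves, so it equals $N$. Thus, for some $m$, a specialization of $\Gamma$ is dominant, and its differential is surjective at some point. The same then holds for $\Gamma$, which proves the claim.

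If $\fz=0$, then $\log\Gamma$ is a linear surjection. A linear change of the variables $s_i$ gives $\kappa^m=e_N\cdot(F_m,y_m)$, as required.

Suppose that $\fz=k\zeta$ with $\zeta\ne0$, and put $Z=\exp\fz$. We have
\[
\Gamma(s)=\exp\big(\ell(s)+Q(s)\zeta\big),
\]
where $\ell$ is a linear surjection onto a complement of $\fz$, and $Q$ is a polynomial of degree at most two. As $\Gamma$ is dominant, $Q$ has a non-zero derivative along some vector of $\ker\ell$. Make this vector the first basis vector, call the first coordinate $\tau$, and let $E$ be generated over $F_m$ by the other coordinates. Then
\[
\kappa^m=\big(E(\tau),\ \exp(f(\tau)\zeta)\,y'\big),
\]
with $y'\in S(E)$ and $f\in E[\tau]$ of degree one or two. Put $E_2=EE$, and let $f_1$ and $f_2$ be the two copies of $f$. By Lemma~\ref{lem:insert},
\[
\kappa^{2m}=\big(E_2(\tau_1,\tau_2),\ \exp\big((f_1(\tau_1)+f_2(\tau_2))\zeta\big)\,y''\big)
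\]
with $y''\in S(E_2)$. The curve $f_1(\tau_1)+f_2(\tau_2)=t$ over $E_2(t)$ is a line or a smooth conic. Hence $\kappa^{2m}=e_Z\cdot(E_2,y'')$ in $\BB^c(S)$, so that $e_Z$ and $e_Z\kappa^m$ are absorbed. Finally, after the substitution $t\mapsto t-Q(s)$, the logarithm of $\exp(t\zeta)\Gamma(s)$ becomes a linear surjection onto $\fn$. Therefore $e_Z\kappa^m=e_N\cdot(F_m,y_m)$, and $N$ is absorbed.
\end{proof}

\section{Applications}\label{sec:app}

In Sections \ref{sec:min}--\ref{sec:all}, the group $G=H$ is reductive, and we identify its unipotent subgroups with their lifts to $S$. We compute in $G$ how the commutator changes along a flow. The resulting identities hold in $S$ as well, because two lifts to $S$ of the same connected curve coincide once they agree at one point.

A cocharacter $\lambda$ of $G$ defines opposite parabolic subgroups $P=NL$ and $P^-=LN^-$. Here $L$ is the centralizer of $\lambda$, and $\lambda$ has positive weights on the Lie algebra $\fn$ of $N$ and negative weights on the Lie algebra $\fn^-$ of $N^-$.

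\begin{Remark}\label{rem:roots}
Suppose that $\lambda$ acts non-trivially on a simple factor of $S$. The roots of this factor of a given length span its root space, so $N$ contains a root subgroup of each length. Roots of the same length are conjugate. Hence, by Lemma~\ref{lem:abs}(ii), if $N$ is absorbed then so are all root subgroups of the factor.
\end{Remark}

\subsection{Minuscule cocharacters}\label{sec:min}

\begin{Proposition}\label{prop:min}
If $\lambda$ is a non-central minuscule cocharacter of $G$, then $N$ is absorbed in $\BB(S)$.
\end{Proposition}

\begin{proof}
The groups $N$ and $N^-$ are abelian, and $\lambda(s)$ acts by $s$ on $\fn$ and by $s^{-1}$ on $\fn^-$. In particular, $\lambda$ is injective. If $A$ and $B^{-1}$ lie in the open set $NLN^-$, we can write uniquely
\[
A=n\alpha m,\qquad B^{-1}=n\beta m,\qquad n\in N,\quad m\in N^-,\quad\alpha\in P,\quad\beta\in P^- .
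\]
Namely, $m$ is the $N^-$-component of $A$, and $n$ is the $N$-component of $B^{-1}$. In these coordinates,
\[
[A,B]=n\cdot\alpha\beta^{-1}\cdot n^{-1}m^{-1}\cdot\alpha^{-1}\beta\cdot m .
\]
Let $s\in\GG_m$ act by $\alpha\mapsto\lambda(s)\alpha$ and $\beta\mapsto\beta\lambda(s)$, fixing $n$ and $m$. Write $\alpha=\exp(x)a$ and $\beta=b\exp(y)$ with $x\in\fn$, $y\in\fn^-$ and $a,b\in L$. The action replaces $\alpha\beta^{-1}$ by $\exp(sx)a\beta^{-1}$, and $\alpha^{-1}\beta$ by $\alpha^{-1}b\exp(sy)$. Thus
\begin{equation}\label{eq:minflow}
c(s\cdot(A,B))=\exp((s-1)x)\;c(A,B)\;\exp((s-1)y).
\end{equation}
We obtain a cross-section for the action by restricting $a$ to a rational section of $L\to L/\lambda(\GG_m)$ and leaving $n$, $m$, $x$, $y$, $b$ free. Let $F$ be its function field. The coordinates of $(x,y)$ are algebraically independent elements of $F$.

Let $L_S$ be the centralizer of $\lambda$ in $S$. Since $c(1,1)=1$, the generic value of $c$ lies in the open subset $NL_SN^-$ of $S$. So \eqref{eq:minflow} gives
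\[
\kappa=\big(F(s),\ \exp(x_0+sx)\;l\;\exp(y_0+sy)\big)
\]
with $x_0\in\fn\otimes F$, $y_0\in\fn^-\otimes F$ and $l\in L_S(F)$. We claim that, for $j\le2\dim N$,
\[
\kappa^j=\big(F_j(s_1,\dots,s_j),\ \exp(X_j)\;l_j\;\exp(Y_j)\big),
\]
where $F_j$ is the product of $j$ copies of $F$, $l_j\in L_S(F_j)$, and $(X_j,Y_j)$ is an injective affine map $\mathbb A^j\to\fn\oplus\fn^-$ over $F_j$. This is clear for $j=1$. To pass from $j$ to $j+1$, insert a handle between $\exp(X_j)$ and $l_j$ by Lemma~\ref{lem:insert}. We get $l_{j+1}=ll_j$ and
\[
X_{j+1}=X_j+x_0+s_{j+1}x,\qquad Y_{j+1}=Y_j+\Ad(l_j^{-1})(y_0+s_{j+1}y).
\]
The coordinates of the new direction $(x,\Ad(l_j^{-1})y)$ are algebraically independent over $F_j$. It therefore lies in no proper subspace defined over $F_j$, which proves the claim.

For $j=2\dim N$ the affine map is bijective, and so $\kappa^j=e_N\cdot(F_j,l_j)\cdot e_{N^-}$.
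\end{proof}

\subsection{Factors of type $A_{2r}$}\label{sec:odd}

The group $\SL_n$ has no non-central minuscule cocharacter. For odd $n$ we use a different flow. Like the argument of \cite{RBC}, it rests on the fact that the characteristic polynomial is an affine function of one column of a matrix.

\begin{Proposition}\label{prop:odd}
Let $\SL_n$ be a simple factor of $S$, with $n=2r+1\ge3$. Then its root subgroups are absorbed in $\BB(S)$.
\end{Proposition}

\begin{proof}
We first introduce coordinates on $\GL_n\times\GL_n$. Let $R$ be the space of polynomials in $x$ of degree less than $n$, and let $e_0\colon R\to k$ be the coefficient of $x^{n-1}$. For $\chi$ monic of degree $n$ with $\chi(0)\ne0$, let $T_\chi$ be multiplication by $x$ on $R\cong k[x]/(\chi)$. The covector $e_0$ is cyclic for $T_\chi$, and
\begin{equation}\label{eq:ev}
e_0(T_\chi^{-1}\varphi)=-\varphi(0)/\chi(0)\qquad\text{for }\varphi\in R.
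\end{equation}
Fix a non-zero covector $\epsilon$ on $k^n$. Given a general pair $(A,B)$, put $B'=ABA^{-1}$ and $e=\epsilon B'$, and let $\chi$ be the characteristic polynomial of $B$. As $e$ is cyclic for $B$ and for $B'$, there are unique isomorphisms $O,O'\colon R\to k^n$ and a unique unit $p$ of $k[x]/(\chi)$ such that
\[
B=OT_\chi O^{-1},\qquad B'=O'T_\chi O'^{-1},\qquad eO=eO'=e_0,\qquad A=O'p(T_\chi)O^{-1}.
\]
Conversely, such data $(e,O,O',\chi,p)$ come from a pair $(A,B)$ precisely when $eO=eO'=e_0$ and $\epsilon O'=e_0T_\chi^{-1}$. By \eqref{eq:ev}, these conditions involve $\chi$ only through $\chi(0)$.

A general $p$ can be written uniquely as $uf/h$, with $u\in k^\times$ and with $f$ and $h$ monic of degree $r$, prime to each other and to $\chi$. Indeed, two such fractions that agree modulo $\chi$ are equal because $2r<n$, and the triples $(u,f,h)$ depend on $n$ parameters. Put
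\[
\psi=fh\cdot\Big(x+\frac{\chi(0)}{f(0)h(0)}\Big),\qquad\chi_s=\psi+s(\chi-\psi).
\]
These polynomials are monic of degree $n$ with constant term $\chi(0)$, and $\psi\ne\chi$. Replacing $\chi$ by $\chi_s$, while fixing $e$, $O$, $O'$, $u$, $f$ and $h$, defines a rational action $(A,B)\mapsto(A_s,B_s)$ of $\GG_m$. It has the following three properties.

First, it preserves both determinants. This is clear for $B$. The determinant of $(f/h)(T_{\chi_s})$ equals
\[
\prod_{f(\rho)=0}\chi_s(\rho)\Big/\prod_{h(\rho)=0}\chi_s(\rho).
\]
We have $\chi_s(\rho)=s\chi(\rho)$ at all these roots, and $\deg f=\deg h$. Hence $\det A_s=\det A$.

Second, it commutes with multiplying $A$ and $B$ by scalars. Scaling $A$ only scales $u$. Scaling $B$ by $t$ multiplies $e$ and the roots of $\chi$, $f$, $h$ and $\psi$ by $t$. It also composes $O$ and $O'$ with the map $\varphi(x)\mapsto t^{-n}\varphi(tx)$, which does not depend on $\chi$.

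Third, it moves the commutator on a line. The polynomial $\delta=(\psi-\chi)/x$ is a non-zero element of $\ker e_0$, and $T_{\chi_s}=T_\chi(1+(s-1)\delta\otimes e_0)$. Since $[A,B]=B'B^{-1}$, we obtain
\begin{equation}\label{eq:oddflow}
[A_s,B_s]=\big(1+(s-1)\,w\otimes\epsilon\big)[A,B],\qquad w=B'(O'-O)\delta\in\ker\epsilon .
\end{equation}
In general $w\neq0$, because the restriction of $O$ is an arbitrary isomorphism $\ker e_0\to\ker e$.

By the first two properties, $a=A^{-1}A_s$ and $b=B^{-1}B_s$ are rational maps $\GG_m\times\PGL_n^2\to\SL_n$. Our factor gives homomorphisms $\iota\colon\SL_n\to G$ and $G\to\PGL_n$, whose composite is the natural map. Therefore $(A,B)\mapsto(A\iota(a),B\iota(b))$ is a rational action of $\GG_m$ on $G\times G$. It is faithful, since $b$ is a non-trivial transvection for $s\ne1$. It changes the $\SL_n$-component of $c$ as in \eqref{eq:oddflow}, and fixes the other components.

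Now choose a cross-section, and apply Proposition~\ref{prop:curves} with the parameter $s-1$ to the abelian group $\{1+w\otimes\epsilon\mid w\in\ker\epsilon\}$. A non-trivial subgroup of it is absorbed in $\BB(S)$. This subgroup contains a one-parameter group of transvections, which is conjugate to every root subgroup of $\SL_n$.
\end{proof}

\subsection{Arbitrary simple factors}\label{sec:all}

In general, we use the coroot of the highest root. The flow below twists a representation by tori attached to pairs of flags, in the manner of Fock and Goncharov \cite{FG}.

\begin{Proposition}\label{prop:all}
Let $\theta$ be the highest root of a simple factor of $G$, and let $\lambda=\theta^\vee$. Then $N$ is absorbed in $\BB^c(S)$.
\end{Proposition}

\begin{proof}
The weights of $\lambda$ on $\fn$ lie in $\{1,2\}$, and the space $\fz$ of weight two is the root space of $\theta$. If $\lambda$ is not injective, then it is twice a minuscule cocharacter and Proposition~\ref{prop:min} applies. So assume that $\lambda$ is injective.

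The reflection in $\theta$ conjugates $\lambda$ to $\lambda^{-1}$, so $P^-$ is conjugate to $P$. Every pair $(p,p')$ of opposite conjugates of $P$ has the form $h(P,P^-)$ with $h\in G$ unique modulo $L$, where $G$ acts by conjugation. Put $\lambda_{p,p'}=h\lambda h^{-1}$. This cocharacter fixes $p$ and $p'$, and $\lambda_{p',p}=\lambda_{p,p'}^{-1}$. Write $p_0=P$. If $Xp_0$ is opposite to $p_0$, then so is $X^{-1}p_0$, and
\[
\lambda_X:=\lambda_{p_0,Xp_0}=n_X\lambda n_X^{-1}\qquad\text{for a unique }n_X\in N.
\]

Given $(A,B)$, put $X=AB^{-1}A^{-1}$ and $Y=X^{-1}A^{-1}X$. The map $(A,B)\mapsto(X,Y)$ is an automorphism of the variety $G\times G$. Put also
\[
p_1=A^{-1}p_0,\qquad p_2=B^{-1}p_1,\qquad p_3=Ap_2 .
\]
Then
\begin{equation}\label{eq:flags}
\begin{aligned}
A(p_1,p_2)&=(p_0,Xp_0),&\qquad AB(p_2,p_3)&=(p_0,Y^{-1}p_0),\\
AB(p_2,p_1)&=(p_0,X^{-1}p_0),&\qquad ABA^{-1}(p_3,p_2)&=(p_0,Yp_0).
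\end{aligned}
\end{equation}
On the dense open set where $Xp_0$ and $Yp_0$ are opposite to $p_0$, define
\[
s\cdot(A,B)=(Aa,Bb),\qquad a=\lambda_{p_1,p_2}(s),\quad b=\lambda_{p_3,p_2}(s).
\]
This does not change $p_1$, $p_2$ or $p_3$, so it is a free action of $\GG_m$. With the notation ${}^hx=hxh^{-1}$, we have
\[
[Aa,Bb]={}^{A}a\cdot{}^{AB}b\cdot{}^{AB}a^{-1}\cdot{}^{ABA^{-1}}b^{-1}\cdot[A,B].
\]
By \eqref{eq:flags}, this is $\gamma(s)[A,B]$ with
\[
\gamma(s)=\lambda_X(s)\,\lambda_{Y^{-1}}(s)^{-1}\cdot\lambda_{X^{-1}}(s)\,\lambda_Y(s)^{-1}.
\]
Each of the two halves has the form $n\cdot\lambda(s)n^{-1}n'\lambda(s)^{-1}\cdot n'^{-1}$ with $n,n'\in N$. Hence $\gamma$ is a curve in $N$, and the weight $i$ component of $\log\gamma$ is a polynomial of degree at most $i$. As $\gamma(1)=1$, we get
\[
\gamma(1+s)=\exp(sv+s^2w),\qquad v\in\fn,\quad w\in\fz .
\]
After choosing a cross-section, we can therefore apply Proposition~\ref{prop:curves}. It remains to show that $N_0=N$.

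The curve attached to $s_0\cdot(A,B)$ is $\gamma(ss_0)\gamma(s_0)^{-1}$. Thus $N_0$ contains the curves attached to all general pairs, and its Lie algebra contains their velocities $v$. Differentiating at $s=1$ gives
\[
v=\phi(X)-\phi(Y),\qquad\phi(X)=d\lambda_X+d\lambda_{X^{-1}}\in2\,d\lambda+\fn .
\]
For $n\in N$ we have $\phi(nXn^{-1})=\Ad(n)\phi(X)$, and $N$ acts transitively on $2\,d\lambda+\fn$. Hence $v$ takes every value in $\fn$, so its values on general pairs are dense. It follows that $N_0=N$.
\end{proof}

\subsection{Unipotent radicals}

We return to an arbitrary connected group $G=U\rtimes H$. Let $\fu$ be the Lie algebra of $U$. The next lemma is the usual reduction to Heisenberg algebras from the representation theory of nilpotent groups.

\begin{Lemma}\label{lem:heis}
Suppose that $G$ acts non-trivially on $\fu$. Then there is a $G$-stable subalgebra $\fn\subset\fu$ on which $G$ acts non-trivially, such that $[\fn,\fn]$ is central in $\fn$ and of dimension at most one. If condition \textup{(b)} of Definition~\ref{def:adm} holds, then $\fn$ can be taken abelian.
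\end{Lemma}

\begin{proof}
We may assume that $G$ acts trivially on every $G$-stable abelian subalgebra of $\fu$, since otherwise we are done. Every such subalgebra is then central in $\fu$. Moreover, $G$ acts trivially on the center $\fc$ of $\fu$, so $\fc\ne\fu$. If $\fu$ had nilpotency class $d\ge3$, the $(d-1)$-th term of its lower central series would be abelian and not central. Hence $[\fu,\fu]\subset\fc$.

Choose an irreducible $H$-submodule $W\subset\fu$ not contained in $\fc$, and put $\fn=W\oplus\fc$. This subalgebra is $G$-stable and not central, so it is not abelian. The coordinates of the bracket $\Lambda^2W\to\fc$ are invariant alternating forms on $W$, and they are proportional by Schur's lemma. Thus $[\fn,\fn]$ is a line in $\fc$, and condition (b) fails.
\end{proof}

\begin{Theorem}\label{thm:birational}
For every connected linear algebraic group $G$, there exists $g\ge1$ such that $\kappa^g=e_S$ in $\BB^c(S)$. If $G$ is admissible, the same holds in $\BB(S)$.
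\end{Theorem}

\begin{proof}
We work in $\BB(S)$ if $G$ is admissible and in $\BB^c(S)$ otherwise. By Lemma~\ref{lem:abs}(iii), it suffices to show that $S$ is absorbed.

Suppose first that $G$ is reductive. In view of Remark~\ref{rem:roots}, all root subgroups are absorbed: by Propositions \ref{prop:min} and \ref{prop:odd} in the admissible case, and by Proposition~\ref{prop:all} in general. So Lemma~\ref{lem:abs}(iv) applies. If $U$ is central, then $G=U\times H$ has the same $S$ and $\kappa$ as $H$, and we are done as well.

In the remaining case we use induction on $\dim U$. Take $\fn$ as in Lemma~\ref{lem:heis}, and choose $\xi\in\fn$ not fixed by $G$. Let $\GG_a$ act freely on $G\times G$ by $s\cdot(A,B)=(\exp(s\xi)A,B)$. With $B'=ABA^{-1}$ and $\xi'=\Ad(B')\xi$, the action multiplies $c(A,B)$ on the left by
\[
\exp(s\xi)\,B'\exp(-s\xi)\,B'^{-1}=\exp\Big(s(\xi-\xi')-\tfrac12s^2[\xi,\xi']\Big).
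\]
Choose a cross-section that restricts only $A$, so that $B'$ still runs through all of $G$, and apply Proposition~\ref{prop:curves} with $\fz=[\fn,\fn]$. The subgroup $N_0$ is generated by the commutators of $\exp(k\xi)$ with $G$. Hence it is a non-trivial unipotent normal subgroup of $G$, and it is absorbed.

The group $\overline G=G/N_0$ has a smaller unipotent radical, and it is admissible if $G$ is. The universal cover of its derived group is $\overline S=S/N_0$. By induction, the class of one handle for $\overline G$ satisfies $\bar\kappa^g=e_{\overline S}$ for some $g$.

Torsors under $N_0$ over a field are trivial, so every $\bar x\in\overline S(F)$ has a lift $x\in S(F)$. The class
\[
\sigma(F,\bar x)=e_{N_0}\cdot(F,x)
\]
does not depend on the lift, and the map $\sigma$ respects the equivalence relations. Taking for $x$ a rational section of $S\to\overline S$, we see that $\sigma(e_{\overline S})=e_S$. On the other hand, $k(G^{2g})$ is purely transcendental over $k(\overline G{}^{2g})$. So $\bar\kappa^g$ is represented by $k(G^{2g})$ with the image of $c_g$, and $\sigma(\bar\kappa^g)=e_{N_0}\kappa^g$. Therefore $e_S=e_{N_0}\kappa^g$, which is absorbed by Lemma~\ref{lem:abs}(i).
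\end{proof}

\subsection{The limit in large genus}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
By Theorem~\ref{thm:birational}, we can apply Proposition~\ref{prop:doeblin}. Take for $Y$ the finite subgroup $\pi_1(G')$ of $S$. Then $G^{2g}\times_SY=\XX_G(\Sigma_g)$ and $[Y]/[S]=|\pi_1(G')|/[G']$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that Conjecture~\ref{conj} holds for $G$. Mapping it to $\Mh^{\,c}$ and comparing with Theorem~\ref{thm:main2}, we find $|\pi_1(G')|=1$ in $\Mh^{\,c}$, and hence in $\mathbb Z$. The converse for admissible groups is Theorem~\ref{thm:main1}.
\end{proof}

\begin{Remark}
The same argument applies to surfaces with punctures. Given conjugacy classes $\mathcal C_1,\dots,\mathcal C_r$ of $G$, take
\[
Y=\big\{(x,C_1,\dots,C_r)\in S\times\mathcal C_1\times\dots\times\mathcal C_r\mid xC_1\cdots C_r=1\text{ in }G\big\}.
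\]
Then $G^{2g}\times_SY$ is the representation variety of the $r$-punctured surface with these local monodromies. Its class, divided by $[G]^{2g}$, tends to $[Y]/[G']$. This holds in $\Mh$ for admissible $G$, and in $\Mh^{\,c}$ in general. If $G'$ is simply connected and contains $\mathcal C_1\cdots\mathcal C_r$, the limit is $[\mathcal C_1]\cdots[\mathcal C_r]/[G']$.
\end{Remark}

\end{document}
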